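\documentclass[preprint,amsmath,amssymb,aps,prd]{revtex4}

\begin{document}

\title{Near-Horizon Conformal Quantum Mechanics\\ from Black Hole Thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The area law for the brick-wall entropy of a scalar field is proved to be equivalent to near-horizon conformal invariance. The proof uses the exact spectrum, with no WKB approximation, for static metrics in $D\geq 3$ dimensions that are not assumed to be symmetric, differentiable, or nonextremal. Suppose that, at a single temperature, the entropy above each portion of the horizon is asymptotic to a fixed constant times its area times $T_w^{D-2}$, where $T_w$ is the local temperature of the wall. Then the lapse is asymptotically linear in the proper distance, and the radial dynamics is that of the inverse-square potential. The reverse implication also holds. As a result: (i) the area law implies the zeroth law, with a nonzero surface gravity; (ii) its coefficient determines the Hawking temperature; and (iii) this coefficient is a sum over bound states of conformal quantum mechanics and is strictly monotonic in the boundary condition at the wall. The central step is a maximum principle for the entropy as a functional of the redshift profile.
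\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A black hole has an entropy proportional to its horizon area~\cite{bekenstein} and a temperature proportional to its surface gravity~\cite{hawking}. Both features are reflected in the quantum fields that surround it. In 't~Hooft's brick-wall model~\cite{thooft}, a field confined outside a mirror just above the horizon has an entropy proportional to the area, whose divergence is related to the renormalization of Newton's constant~\cite{susskind_uglum,reviews}. In the same region, the field modes are governed by the inverse-square potential of conformal quantum mechanics~\cite{dAFF,horizon_CQM}. Camblong and Ord\'o\~nez~\cite{CO} connected these two facts: for spherically symmetric nonextremal metrics in $D\geq4$ dimensions, they derived the area law from the conformal interaction through a WKB count of modes. Subsequent work bears on this connection in two ways: (i) the necessity of the symmetry; (ii) the accuracy of the count. On the first point, the same authors argued from semiclassical scaling that the symmetry is mandatory for the area law, a property they named conformal tightness~\cite{CO_tightness}. On the second, higher orders of the WKB and heat-kernel expansions turn out to scale like the leading one~\cite{higher_WKB,CO_heat}. Indeed, Lenz, Ohta, and Yazaki~\cite{LOY} evaluated the exact mode sum numerically in Rindler space and compared it with de~Sitter space. They found that the usual coefficient is too large by more than an order of magnitude and is sensitive to the boundary condition; a similar deficit appears in recent computations for black holes~\cite{GKP}. The case for conformal tightness therefore rests on an approximation that is not controlled at the Hawking temperature.

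In this paper we prove that {\em the area law and near-horizon conformal invariance are equivalent\/}, at the level of the exact spectrum. Specifically:
(i) conformal invariance yields the area law for horizons of arbitrary shape and for Dirichlet, Neumann, or repulsive Robin walls, which extends the result of Ref.~\cite{CO} and gives a proof that the Rindler mode sum of Ref.~\cite{LOY} controls all these cases;
(ii) conversely, the area law at {\em one\/} temperature, with the cutoff expressed through the local temperature of the wall, forces the near-horizon geometry to be conformal, with a constant surface gravity;
(iii) a converse also holds when the cutoff is expressed through the proper elevation of the wall, provided that a range of temperatures is used.
The main result is (ii). It presupposes no power law or other ansatz for the metric, and to our knowledge it is the first exact converse of the brick-wall area law.

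Two of our tools come from other contexts. Bracketing down to a one-dimensional problem is standard for Weyl laws on singular manifolds~\cite{singular_Weyl}. The rigidity argument is a nonlinear adaptation of the classical maximum-principle proof of the Choquet-Deny theorem~\cite{choquet_deny}.

Units are such that $\hbar=c=k_B=1$, with an arbitrary fixed unit of length. The symbols $C$ and $c$ denote positive constants that may change from line to line but do not depend on the position of the wall, and $X\asymp Y$ means $cY\leq X\leq CY$. Section~\ref{sec:modes} defines the problem and states the equivalence. Section~\ref{sec:spectral} develops the exact spectral functions and derives the area law. Section~\ref{sec:rigidity} proves the converse statements, and Sec.~\ref{sec:conclusions} assesses their scope.

\section{Field Modes and Near-Horizon Geometry}
\label{sec:modes}

Let the horizon cross section $\Sigma$ be a closed connected manifold of dimension $d=D-2\geq1$, with coordinates $y$. We consider static metrics
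\begin{equation}
ds^2=-N(x)^2dt^2+B(x,y)^2dx^2+\gamma_{ab}(x,y)\,dy^ady^b\;,
\qquad 0<x\leq1\;,
\label{eq:metric}
\end{equation}
with the horizon at $x\to0$ and the outer boundary of the system at $x=1$. The geometric assumptions are:
\begin{itemize}
\item[(A1)] $N$ and $B$ are positive and continuous for $0<x\leq1$, and $N\to0$ as $x\to0$.
\item[(A2)] $\gamma$ is a continuous family of Riemannian metrics for $0\leq x\leq1$, and $\gamma_0=\gamma|_{x=0}$ is smooth. Areas $\mathcal A$ are measured with $\gamma_0$.
\item[(A3)] The functions $\ln B(x,\cdot)$, $0<x\leq1$, are equicontinuous on $\Sigma$.
\end{itemize}
Nothing is assumed about the way in which $N$ vanishes, and the proper distance
\begin{equation}
\rho(x,y)=\int_0^xB(x',y)\,dx'
\end{equation}
may be infinite. This class contains the metrics of Ref.~\cite{CO}, with $x\propto r-r_+$ and $N^2=f(r)$, for any continuous $f$ that is positive outside $r_+$, extremal or not. It also contains a collar of every smooth static nondegenerate Killing horizon with cross section $\Sigma$, as one sees by taking $x\propto N$ and following the gradient of $N$.

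The probe is a scalar field obeying $(\Box-V)\phi=0$, where $V$ stands for $m^2+\xi R$ or any other static potential. A {\em patch\/} is a nonempty open set $U\subset\Sigma$ whose boundary has zero area; $U=\Sigma$ is allowed. We confine the field to $(a,1)\times U$, with the brick wall at $x=a$. The squared frequencies are the min-max values of $Q/M$, where
\begin{align}
Q[u]&=\int\left(B^{-2}u_x^2+\gamma^{ab}\partial_au\,\partial_bu+Vu^2\right)NB\sqrt\gamma\,dx\,d^dy
+\eta\int_{x=a}u^2\sqrt\gamma\,d^dy\;,
\nonumber\\
M[u]&=\int u^2\,N^{-1}B\sqrt\gamma\,dx\,d^dy\;.
\label{eq:forms}
\end{align}
Here $u$ vanishes at $x=1$ and over $\partial U$. The fixed parameter $\eta\in[0,\infty]$ imposes $(N/B)u_x=\eta u$ at the wall. The value $\eta=0$ is the Neumann condition, while $\eta=\infty$ denotes 't~Hooft's Dirichlet condition, for which the boundary term is dropped. We require the field to be stable:
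\begin{itemize}
\item[(A4)] $V$ is bounded, and $Q\geq c\,Q|_{V=0}$ uniformly in $a$. The inequality is automatic if $V\geq0$.
\end{itemize}

Let $\mathcal N_a(\omega;U)$ be the number of frequencies $\omega_n$ below $\omega$. With $s(t)=t/(e^t-1)-\ln(1-e^{-t})$, the entropy at inverse temperature $\beta$ is
\begin{equation}
S_a(U)=\sum_ns(\beta\omega_n)=\int_0^\infty\mathcal N_a(\omega;U)\,g(\omega)\,d\omega\;,
\qquad
g(\omega)=\frac{\beta^2\omega}{4\sinh^2(\beta\omega/2)}\;.
\label{eq:entropy}
\end{equation}
The weight $g$ is positive, is $O(1/\omega)$ at the origin, and decays exponentially.

We now formulate the two properties to be compared. The first is the {\em holographic property\/}:
\begin{itemize}
\item[(H)] There is a constant $0<\sigma<\infty$ such that, for every patch $U$,
\begin{equation}
\lim_{a\to0}N(a)^d\,S_a(U)=\sigma\,\mathcal A(U)\;.
\label{eq:H}
\end{equation}
\end{itemize}
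In terms of the local temperature $T_w=1/[\beta N(a)]$ of the wall, this reads $S_a(U)\sim\beta^d\sigma\,\mathcal A(U)\,T_w^{\,d}$. It assigns a fixed entropy to each thermal cell of the stretched horizon~\cite{stretched} and makes sense even when $\rho$ is infinite. The second is the {\em conformal property\/}:
\begin{itemize}
\item[(C)] The distance $\rho$ is finite, and there is a constant $0<\kappa<\infty$ such that, uniformly on $\Sigma$,
\begin{equation}
\lim_{x\to0}\frac{N(x)}{\rho(x,y)}=\kappa\;.
\label{eq:C}
\end{equation}
\end{itemize}
To see why (C) expresses conformal invariance, consider the leading radial equation at transverse momentum $k$, namely $N^{-1}(Nu_\rho)_\rho+\omega^2N^{-2}u=k^2u$. Its left-hand side scales homogeneously under dilations of $\rho$ precisely when $N=\kappa\rho$. In that case $v=\sqrt\rho\,u$ satisfies
\begin{equation}
-v''-\frac{\omega^2/\kappa^2+1/4}{\rho^2}\,v=-k^2v\;,
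\label{eq:CQM}
\end{equation}
which is the SO(2,1)-invariant problem of Refs.~\cite{dAFF,CO}, written in the proper distance. For the metrics of Ref.~\cite{CO}, the relation $dr=N\,d\rho$ shows that (C) is equivalent to $f(r)\sim2\kappa(r-r_+)$.

\medskip\noindent
{\bf Theorem 1.} {\em Assume (A1)--(A4), and fix $\beta$ and $\eta$. If $\eta<\infty$, assume also that $N$ is nondecreasing. Then (H) holds if and only if (C) holds. The coefficient $\sigma$ is given by Eq.~(\ref{eq:sigma}) and is strictly decreasing in $\kappa$ and in $\eta$. If $B$ is independent of $y$, it suffices to impose (H) for $U=\Sigma$.}
\medskip

The proof is carried out in an optical coordinate. For a chosen point $y_0\in\Sigma$, let
\begin{equation}
z(x)=-\int_x^1\frac{B(x',y_0)}{N(x')}\,dx'\;,\qquad z_a=z(a)\;,\qquad L=|z_a|\;.
\end{equation}
We write $N(z)$ for the lapse in this coordinate, and $N_a$ for its value at the wall. With $\chi=B(x,y)/B(x,y_0)$, the bulk parts of Eq.~(\ref{eq:forms}) become
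\begin{equation}
\int\left[\chi^{-1}u_z^2+\chi N^2\left(|\nabla u|_\gamma^2+Vu^2\right)\right]\sqrt\gamma\,dz\,d^dy\;,
\qquad
\int\chi\,u^2\sqrt\gamma\,dz\,d^dy\;.
\label{eq:optical_forms}
\end{equation}
By (A3) and connectedness, $\chi\asymp1$ everywhere, and $\chi$ is uniformly close to $1$ for $y$ near $y_0$.

An intermediate condition will play a central role:
\begin{itemize}
\item[(G)] The coordinate $z$ covers $(-\infty,0]$, and there are $b,b'>0$ with
\begin{equation}
c\,e^{b\tau}\leq\frac{N(z+\tau)}{N(z)}\leq C\,e^{b'\tau}
\qquad(z\leq z+\tau\leq0)\;.
\label{eq:G}
\end{equation}
\end{itemize}
This is equivalent to $N\asymp\rho$. Indeed, $d\rho=N\,dz$, so that (G) gives $\rho=\int_{-\infty}^zN\,dz\asymp N$, while $N\asymp\rho$ gives $d\ln\rho/dz\asymp1$ and hence (G). In particular, (G) does not depend on the choice of $y_0$.

\section{Thermodynamics and Exact Spectral Functions}
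\label{sec:spectral}

We use the min-max principle and Dirichlet-Neumann bracketing~\cite{RS} throughout. We also use Weyl's law~\cite{weyl} in the following form. If $k_j^2$ are the eigenvalues of the Laplacian of $\gamma_0$ on $W$, where $W$ is $\Sigma$ or a Lipschitz domain with Dirichlet or Neumann conditions, then
\begin{equation}
\#\{j:k_j<k\}\sim c_d\,\mathcal A(W)\,k^d\quad(k\to\infty)\;,
\qquad
c_d=\frac{1}{(4\pi)^{d/2}\,\Gamma(d/2+1)}\;.
\label{eq:weyl}
\end{equation}
It follows that $\#\{j:0<k_j<k\}\leq Ck^d$ for all $k>0$.

The near-horizon problem is described by a {\em profile\/} $P(z)>0$ on an interval $(0,\ell)$, through the form
\begin{equation}
q[u]=\int_0^\ell\left(u'^2+k^2P^2u^2\right)dz+\eta\,u(0)^2\;.
\label{eq:q}
\end{equation}
Let $n(\omega;k,P)$ be the number of its eigenvalues below $\omega^2$. For $\ell=\infty$, we define the number of modes and the entropy per unit area by
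\begin{equation}
\nu(\omega;P)=\int\frac{d^dk}{(2\pi)^d}\,n(\omega;|k|,P)\;,
\qquad
\Phi[P]=\int_0^\infty\nu(\omega;P)\,g(\omega)\,d\omega\;.
\label{eq:Phi}
\end{equation}
A measurable profile is {\em admissible\/} if $p\,e^{bz}\leq P(z)\leq p'e^{b'z}$ for some positive constants.

The lower bound on $P$ alone controls the count. Make a Neumann cut at the point where $kp\,e^{bz}=\omega$. There are no modes below $\omega$ beyond the cut, and an interval of length $Z$ supports at most $1+\omega Z/\pi$ of them. Hence $n=0$ for $kp\geq\omega$, and
\begin{equation}
n(\omega;k,P)\leq1+\frac{\omega}{\pi b}\ln\frac{\omega}{kp}\qquad(0<kp<\omega)\;,
\label{eq:count}
\end{equation}
with either Dirichlet or Neumann conditions at $\ell$. Since $\sum_{0<k_j<\bar k}\ln(\bar k/k_j)=\int_0^{\bar k}\#\{j:0<k_j<k\}\,dk/k\leq C\bar k^d$, we obtain
\begin{equation}
\sum_{0<k_j<\bar k}n(\omega;k_j,P)\leq C\,\bar k^d\left[1+\omega+\omega\ln\frac{\omega}{p\bar k}\right]
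\qquad(0<\bar k\leq\omega/p)\;,
\label{eq:sum}
\end{equation}
where $C$ is independent of $p$, $\bar k$, and $\omega$. In the same way, $\nu\leq Cp^{-d}\omega^d(1+\omega)$, so that $\Phi$ is finite.

\medskip\noindent
{\bf Lemma 1.} {\em On admissible profiles, $\Phi$ has the following properties.
(a) Homogeneity: $\Phi[\lambda P]=\lambda^{-d}\Phi[P]$.
(b) Strict monotonicity: if $P_1\geq P_2$ and the two differ on a set of positive measure, then $\Phi[P_1]<\Phi[P_2]$. Also, $\Phi$ is strictly decreasing in $\eta$.
(c) Continuity: let $P_i$ be admissible on $(0,\ell_i)$ with fixed constants, with $\ell_i\to\infty$ and Dirichlet or Neumann conditions at $\ell_i$, and let $P_i\to P$ almost everywhere. Then, for each $\omega$, $n(\omega;k,P_i)\to n(\omega;k,P)$ for all but countably many $k>0$. If all $\ell_i=\infty$, then $\Phi[P_i]\to\Phi[P]$.}
\medskip

Part (a) follows by rescaling $k$. For (b), write $\Phi=\int d^dk\,(2\pi)^{-d}\sum_ns(\beta\omega_n(k))$, where $s$ is strictly decreasing. No eigenvalue increases when $P_1$ is replaced by $P_2$. The lowest one decreases strictly for each $k>0$, because the ground state for $P_1$ is positive on $(0,\infty)$ and can be used as a trial function. The same argument applies to finite $\eta$, since then $u(0)\neq0$; the case $\eta=\infty$ follows by passing through a finite value.

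For (c), fix $k>0$ and an index $m$. Compactly supported approximations to the first $m$ eigenfunctions for $P$ are trial functions for $P_i$, and their forms converge by dominated convergence. Thus $\limsup\omega_m(P_i)\leq\omega_m(P)$. In the other direction, the first $m$ normalized eigenfunctions for $P_i$ have bounded $\int(u'^2+e^{2bz}u^2)\,dz$. Along a subsequence they converge in $L^2$, locally uniformly, and weakly in $H^1_{\rm loc}$, so their limits are orthonormal. Lower semicontinuity and Fatou's lemma, applied on their span, give $\omega_m(P)\leq\liminf\omega_m(P_i)$. The counts therefore converge unless $\omega=\omega_m(k)$ for some $m$. Each $\omega_m(k)$ is strictly increasing in $k$, so the exceptional set is countable. Finally, Eq.~(\ref{eq:count}) justifies dominated convergence in Eq.~(\ref{eq:Phi}).

We next return to the field and record two rough bounds. By (A2)--(A4), the quotient $Q/M$ is at least a constant times the separable quotient obtained by setting $\chi=1$, $\gamma=\gamma_0$, and $V=0$. With $k_j$ referring to $\Sigma$, this gives
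\begin{equation}
\mathcal N_a(\omega;U)\leq\mathcal N_a(\omega;\Sigma)\leq\sum_jn\bigl(C\omega;k_j,N(z_a+\cdot)\bigr)\;,
\label{eq:separable}
\end{equation}
where the profile lives on $(0,L)$, with a Dirichlet condition at $L$. The frequencies of the term $k_0=0$ are at least $(m-\frac12)\pi/L$, $m\geq1$, so this term is at most $C\omega L$. Therefore, {\em whenever the lower bound in Eq.~(\ref{eq:G}) holds\/},
\begin{equation}
N_a^d\,\mathcal N_a(\omega;U)\leq C\omega^d(1+\omega)+C\omega LN_a^d\;,
\qquad LN_a^d\to0\;.
\label{eq:upper}
\end{equation}
The last statement follows from $N_a\to0$ and $N_a\leq Ce^{-bL}$. The bound~(\ref{eq:upper}) is integrable against $g$, uniformly in $a$.

For a bound in the opposite direction, suppose that $N\leq\bar N$ on an optical interval of length $Z$ outside the wall. Take as trial functions the products of the first $\lfloor cZ\rfloor$ sine modes of this interval with the Dirichlet modes of a fixed ball in $U$ that have $k_j\leq c/\bar N$. For small $c$ and $\bar N$, we have $Q/M<1$ on their span. Since $S_a\geq s(\beta)\,\mathcal N_a(1)$, there are constants $Z_0$ and $\bar N_0$ such that
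\begin{equation}
S_a(U)\geq c\,Z\,\bar N^{-d}\qquad(Z\geq Z_0,\ \bar N\leq\bar N_0)\;.
\label{eq:lower}
\end{equation}

The exact near-horizon limit is as follows.

\medskip\noindent
{\bf Lemma 2.} {\em Assume (G), and let $a\to0$ along a sequence for which $P_a(z)=N(z_a+z)/N_a$ converges almost everywhere to $P(z)$. Let $W$ be $\Sigma$ or a Lipschitz domain on which $|\ln\chi|\leq\delta$ for all $x$, with $\delta>0$. Then, with Dirichlet or Neumann conditions over $\partial W$,}
\begin{equation}
\nu(e^{-2\delta}\omega;P)\leq\liminf\frac{N_a^d\,\mathcal N_a(\omega;W)}{\mathcal A(W)}
\leq\limsup\frac{N_a^d\,\mathcal N_a(\omega;W)}{\mathcal A(W)}\leq\nu(e^{2\delta}\omega;P)\;.
\label{eq:limit_count}
\end{equation}

To prove this, cut the system at $z=z_a/2$, with a Dirichlet condition for the lower bound and a Neumann condition for the upper bound.

Consider first the outer part. After comparison with a separable form, the bounded potential lowers each $k_j^2$ by at most a constant. The finitely many $j$ for which this shift exceeds $k_j^2/2$ contribute $O(1+L)$ modes. The others contribute $O(N(z_a/2)^{-d})$, by Eq.~(\ref{eq:sum}). Both amounts are $o(N_a^{-d})$ by (G).

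The inner part approaches the horizon as a whole, so $\gamma\to\gamma_0$ and $VN^2\to0$ uniformly on it. By Eq.~(\ref{eq:optical_forms}), $Q/M$ lies between $e^{\mp3\delta}$ times the separable quotient, up to an additive $o(1)$. For small $a$, the inner count thus lies between the two sums
\begin{equation}
\sum_jn\left(e^{\mp2\delta}\omega;\,N_ak_j,\,P_a|_{(0,L/2)}\right)\;,
\label{eq:inner}
\end{equation}
where $k_j$ now refers to $W$. As a function of $k=N_ak_j$, the summand is nonincreasing, vanishes for $k\geq C\omega$, and converges outside a countable set by Lemma~1(c). On $k\geq\varepsilon$ it can be enclosed between step functions. Equation~(\ref{eq:weyl}) then shows that $N_a^d$ times this part of the sum tends to $\mathcal A(W)$ times the corresponding part of the integral $\nu$. After multiplication by $N_a^d$, the terms with $0<k<\varepsilon$ give $O(\varepsilon^d\ln\varepsilon^{-1})$ by Eq.~(\ref{eq:sum}), and those with $k=0$ give $O(LN_a^d)$. Letting $\varepsilon\to0$ proves Eq.~(\ref{eq:limit_count}).

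We can integrate Eq.~(\ref{eq:limit_count}) against $g$ with the help of Eq.~(\ref{eq:upper}). Since $\nu$ is monotonic in $\omega$, it is continuous almost everywhere, and the two bounds approach $\Phi[P]$ as $\delta\to0$. Hence, for Dirichlet conditions over $\partial W$,
\begin{equation}
\mbox{all limit points of }\ \frac{N_a^d\,S_a(W)}{\mathcal A(W)}\ \mbox{ lie within }\ o_\delta(1)\ \mbox{ of }\ \Phi[P]\;,
\label{eq:limit_entropy}
\end{equation}
where $o_\delta(1)$ is independent of $W$ and vanishes as $\delta\to0$.

The implication (C)$\Rightarrow$(H) now follows. Under (C), condition (G) holds and $d\ln\rho/dz=N/\rho\to\kappa$. Thus $P_a\to e^{\kappa z}$ for every base point $y_0$. Triangulate $\Sigma$ so finely that Lemma~2 applies, with a given $\delta$, to each simplex and a base point inside it. The count for $U$ is bounded below by the Dirichlet counts of the simplices contained in $U$, and above by the Neumann counts of those that meet its closure. As the triangulation is refined, both total areas tend to $\mathcal A(U)$ and $\delta\to0$. Dominated convergence gives (H) with $\sigma=\Phi[e^{\kappa z}]$.

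This coefficient is explicit. The decaying solution for $P=e^{\kappa z}$ is the Macdonald function $K_{i\omega/\kappa}(ke^{\kappa z}/\kappa)$. Each $\omega_n(k)$ increases continuously from $0$ to $\infty$, and it equals $\omega$ at $k=\kappa w_n$, where $w_n(\omega)$ are the positive roots of
\begin{equation}
\kappa\,w\,K'_{i\omega/\kappa}(w)=\eta\,K_{i\omega/\kappa}(w)
\end{equation}
(the positive zeros of $K_{i\omega/\kappa}$ when $\eta=\infty$). Consequently,
\begin{equation}
\sigma=\Phi[e^{\kappa z}]=c_d\,\kappa^d\int_0^\infty d\omega\,g(\omega)\sum_n\left[w_n(\omega)\right]^d\;.
\label{eq:sigma}
\end{equation}
The numbers $-w_n^2$ are the bound-state energies of the conformal problem~(\ref{eq:CQM}) with a wall at $\rho=1$. For $D=4$ and $\eta=\infty$, Eq.~(\ref{eq:sigma}) is the Rindler mode sum evaluated in Ref.~\cite{LOY}. Its strict monotonicity in $\kappa$ and $\eta$ is Lemma~1(b).

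Finally, we will need the high-temperature limit for a nondecreasing admissible profile. Bracket on intervals of length $\varepsilon$, replacing $P$ on each one by an endpoint value $P_m$. An interval contributes $c_{d+1}\varepsilon\,\omega^{d+1}P_m^{-d}$ to $\nu$, with an error of at most $c_d(\omega/P_m)^d$, and these terms are summable. Taking $\omega\to\infty$ and then $\varepsilon\to0$ gives $\nu\sim c_{d+1}\omega^{d+1}\int_0^\infty P^{-d}dz$. By dominated convergence in the variable $\beta\omega$,
\begin{equation}
\lim_{\beta\to0}\beta^{d+1}\Phi[P]=c_{d+1}\,\Gamma(d+3)\,\zeta(d+2)\int_0^\infty P^{-d}\,dz\;.
\label{eq:highT}
\end{equation}
For $P=e^{\kappa z}$, this asymptotic form is the WKB result of Ref.~\cite{CO}. For example, extrapolating it to $\beta\kappa=2\pi$ in $D=4$ gives $S=\mathcal A/(360\pi h^2)$ for a wall at elevation $h$.

\section{Geometric Rigidity}
\label{sec:rigidity}

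We now prove (H)$\Rightarrow$(C) in three steps. The area law first confines the growth of the lapse. It then becomes an exact equation for every near-horizon limit of the geometry. Finally, a maximum principle shows that this equation has only the conformal solution.

Assume (H). For a Dirichlet wall, $S_a(\Sigma)$ is nonincreasing in $a$, by inclusion of the form domains. Thus
\begin{equation}
\tilde N(a)=\left[\sigma\,\mathcal A(\Sigma)/S_a(\Sigma)\right]^{1/d}
\end{equation}
is nondecreasing, and $N/\tilde N\to1$ at the horizon. For $\eta<\infty$ we simply take $\tilde N=N$. In either case there is a constant $C_0$ such that
\begin{equation}
N(z)\leq C_0\,N(z')\qquad(z\leq z'\leq0)\;.
\label{eq:almost}
\end{equation}

\medskip\noindent
{\bf Lemma 3.} {\em If Eq.~(\ref{eq:almost}) holds and $N_a^dS_a(\Sigma)\asymp1$ as $a\to0$, then (G) holds.}
\medskip

For the lower bound in Eq.~(\ref{eq:G}), suppose that $z_a+Z\leq0$ and $N(z_a+Z)<2N_a$, with $Z\geq Z_0$ and $a$ small. Then $N\leq2C_0N_a$ on this interval, and Eq.~(\ref{eq:lower}) gives $N_a^dS_a\geq cZ(2C_0)^{-d}$. This is impossible for a large enough fixed $Z$. Near the horizon, the lapse therefore at least doubles over every optical interval of length $Z$. Iteration, with Eq.~(\ref{eq:almost}) covering the remaining bounded stretch, proves the lower bound with $b=(\ln2)/Z$. In particular, Eq.~(\ref{eq:upper}) is now available.

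For the upper bound, suppose that $N(z_a+\tau)\geq\Lambda N_a$, with $2\tau\leq L$ and $\Lambda$ large. Any $u\in H^1(0,L)$ satisfies $u(z)^2\leq2u(z+\tau)^2+2\tau\int_0^Lu'^2$ for $0<z<\tau$, so that
\begin{equation}
\int_0^Lu^2\,dz\leq3\int_\tau^Lu^2\,dz+2\tau^2\int_0^Lu'^2\,dz\;.
\end{equation}
On $(\tau,L)$, the profile $N(z_a+\cdot)$ is at least $\Lambda N_a/C_0$. It follows that
\begin{equation}
n\bigl(\omega;k,N(z_a+\cdot)\bigr)=0
\qquad\mbox{if}\quad\omega\leq\frac1{2\tau}\quad\mbox{and}\quad k\geq\frac{2C_0\,\omega}{\Lambda N_a}\;.
\end{equation}
For $\omega\leq c/\tau$, we may therefore estimate Eq.~(\ref{eq:separable}) by Eq.~(\ref{eq:sum}) with $p\asymp N_a$ and $\bar k\asymp\omega/(\Lambda N_a)$. For larger $\omega$, we use Eq.~(\ref{eq:upper}). The result is
\begin{equation}
N_a^dS_a(\Sigma)\leq C\,\frac{1+\ln\Lambda}{\Lambda^d}
+C\int_{c/\tau}^\infty\omega^d(1+\omega)\,g(\omega)\,d\omega+CLN_a^d\;,
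\end{equation}
with constants independent of $\tau$ and $\Lambda$. If we fix $\tau$ small and $\Lambda$ large, this contradicts $N_a^dS_a\geq c$ for small $a$. Hence $N(z+\tau)\leq\Lambda N(z)$ near the horizon. Because $N\to0$, the range of $z$ must be unbounded below. Iteration and Eq.~(\ref{eq:almost}) then give the upper bound in Eq.~(\ref{eq:G}), and the lemma is proved.

For the second step, fix $y_0$, take any sequence $z_i\to-\infty$, and define
\begin{equation}
\psi_i(z)=\ln\frac{N(z_i+z)}{N(z_i)}\;.
\label{eq:psi_i}
\end{equation}
These functions are locally bounded by (G), and they differ by $o(1)$ from the nondecreasing functions built from $\tilde N$. By Helly's selection theorem, a subsequence converges at every real $z$ to a nondecreasing function $\psi$ with
\begin{equation}
\psi(0)=0\;,\qquad b\tau-C\leq\psi(z+\tau)-\psi(z)\leq b'\tau+C\quad(\tau\geq0)\;.
\label{eq:class}
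\end{equation}
Define the shift $(T_z\psi)(\tau)=\psi(z+\tau)-\psi(z)$. For walls placed at $z_i+z$, the limiting profile is $\exp(T_z\psi)$. We apply Eq.~(\ref{eq:limit_entropy}) with $W$ a small geodesic ball around $y_0$, or with $W=\Sigma$ if $B$ is independent of $y$. By (H), the limit on its left-hand side is $\sigma$, and by (A3), $\delta$ can be made arbitrarily small. Therefore
\begin{equation}
\Phi\left[e^{T_z\psi}\right]=\sigma\qquad\mbox{for every real }z\;.
\label{eq:harmonic}
\end{equation}
In words, {\em every limiting geometry has the same area coefficient at all positions of the wall.\/} The third step solves this nonlinear and nonlocal equation.

\medskip\noindent
{\bf Lemma 4.} {\em A nondecreasing function on the real line that satisfies Eqs.~(\ref{eq:class}) and (\ref{eq:harmonic}) is linear, $\psi(z)=\kappa z$, where $\kappa>0$ is the unique solution of $\Phi[e^{\kappa z}]=\sigma$.}
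\medskip

Let $\mathcal P$ be the set of all such functions, with the constants in Eq.~(\ref{eq:class}) and $\sigma$ held fixed. This set has three properties:
\begin{itemize}
\item It is invariant under every shift $T_z$.
\item It is sequentially compact under pointwise convergence. Indeed, Helly's theorem provides a limit, and Lemma~1(c) preserves Eq.~(\ref{eq:harmonic}).
\item Its members are continuous. By homogeneity, Eq.~(\ref{eq:harmonic}) reads $\sigma e^{-d\psi(z)}=\Phi[e^{\psi(z+\cdot)}]$. The right-hand side is continuous in $z$ by Lemma~1(c), since a monotonic function is continuous almost everywhere.
\end{itemize}

Fix $\tau>0$. By compactness, $\psi(\tau)$ attains its maximum over $\mathcal P$ at some $\psi_*$; write this maximum as $\mu\tau$. Shift invariance gives $(T_z\psi_*)(\tau)\leq\mu\tau$ for all $z$. Hence
\begin{equation}
(T_\tau\psi_*)(z)=\psi_*(z)+(T_z\psi_*)(\tau)-\mu\tau\leq\psi_*(z)\;.
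\label{eq:sliding}
\end{equation}
The two continuous profiles $\exp(T_\tau\psi_*)$ and $\exp\psi_*$ are thus ordered, yet both have $\Phi=\sigma$. By Lemma~1(b), they coincide for $z\geq0$. This means that $\psi_*(z)-\mu z$ is periodic on $[0,\infty)$, with period $\tau$, and Eq.~(\ref{eq:class}) gives $\mu\geq b>0$.

Let this periodic function take its maximum at $z_+$ and its minimum at $z_-$. Then
\begin{equation}
(T_{z_+}\psi_*)(z)\leq\mu z\leq(T_{z_-}\psi_*)(z)\qquad(z\geq0)\;.
\end{equation}
Monotonicity and Eq.~(\ref{eq:harmonic}) give $\sigma\geq\Phi[e^{\mu z}]\geq\sigma$. Since $\Phi[e^{\mu z}]$ is strictly decreasing in $\mu$, the slope $\mu$ is the unique solution $\kappa$ named in the lemma.

The same argument, with the inequality~(\ref{eq:sliding}) reversed, shows that the minimum of $\psi(\tau)$ over $\mathcal P$ is also $\kappa\tau$. Every $\psi\in\mathcal P$ therefore satisfies $\psi(\tau)=\kappa\tau$ for $\tau>0$. Shift invariance extends this to $\tau<0$ and proves the lemma.

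All subsequential limits of Eq.~(\ref{eq:psi_i}) thus coincide, so that $N(z-\tau)/N(z)\to e^{-\kappa\tau}$ as $z\to-\infty$. Dominated convergence, justified by (G), yields
\begin{equation}
\frac{\rho}{N}=\int_0^\infty\frac{N(z-\tau)}{N(z)}\,d\tau\;\longrightarrow\;\frac1\kappa\;.
\end{equation}
The number $\kappa$ is fixed by $\sigma$ and is therefore the same at every $y_0$. By (A3), the functions $\ln(N/\rho)$ are equicontinuous on $\Sigma$, so the convergence is uniform. This establishes (C) and completes the proof of Theorem~1.

Several consequences follow at once.
\begin{itemize}
\item {\em The area law implies the zeroth law.} The surface gravity, defined as the limit of $N/\rho$, exists and is a nonzero constant. For the metrics of Ref.~\cite{CO}, the exact area law at one temperature forces a merely continuous $f$ to have a finite nonzero derivative at $r_+$.

\item {\em The area coefficient determines the Hawking temperature.} For a Dirichlet or Neumann wall, rescaling $z$ shows that $\beta^d\sigma=F(\beta\kappa)$, where $F$ is strictly decreasing and depends only on $D$ and on the type of wall. The entropy per thermal cell thus measures the angle $\beta\kappa$ of the Euclidean cone at the horizon. It equals $F(2\pi)$ if and only if the temperature is $T_H=\kappa/2\pi$, the value that removes the conical singularity~\cite{GH}.

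\item {\em The correct scaling exponent is not enough.} The lapse $N=\rho\,(2+\sin\ln\rho)$ is increasing and has discrete scale invariance. By Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}), its entropy is of order $T_w^{\,d}$. Nevertheless, $S_a/T_w^{\,d}$ has no limit at any temperature.

\item {\em Patches are needed when $B$ depends on $y$.} For $N=x$ and $B=1/\kappa(y)$, the triangulation argument of Sec.~\ref{sec:spectral} gives $N_a^dS_a(\Sigma)\to\int_\Sigma\Phi[e^{\kappa(y)z}]\,d\mathcal A$. The total entropy then has a limit even though $\kappa$ varies.
\end{itemize}

In Refs.~\cite{thooft,CO}, the cutoff is specified by the proper elevation $h=\rho(a)$ of the wall. Under (C) the two descriptions agree, because $N_a\sim\kappa h$. They are not equivalent a priori, so the converse in terms of $h$ needs its own proof.

\medskip\noindent
{\bf Theorem 2.} {\em Assume (A1)--(A4), with $B$ independent of $y$, $N$ nondecreasing, and $\rho$ finite, and fix $\eta$. Then (C) holds if and only if $h^dS_a(\Sigma)$ has a finite positive limit for every $\beta$ in some set with an accumulation point in $(0,\infty)$.}
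\medskip

Only the converse remains to be shown. We first use one value of $\beta$ to prove $N\asymp\rho$. On $h/2<\rho<h$, the lapse is at most $N_a$ and the optical length is at least $h/(2N_a)$. If $h/N_a$ is large, Eq.~(\ref{eq:lower}) for a wall at elevation $h/2$ gives $h^dS\geq c\,(h/N_a)^{d+1}$. Therefore $N\geq c\rho$, which means $d\ln\rho/dz\geq c$. Monotonicity also gives $\rho(z+1)\geq N(z)$, so that $N(z+\tau)\geq c\,N(z)\,e^{c(\tau-1)}$ for $\tau\geq1$. This establishes the lower bound in Eq.~(\ref{eq:G}). Equation~(\ref{eq:upper}) now gives $ch^{-d}\leq S_a\leq CN_a^{-d}$, that is, $N\leq C\rho$. Thus (G) holds.

Next, let $P=e^\psi$ be a subsequential limit constructed from Eq.~(\ref{eq:psi_i}). The rescaled distance $\rho(z_i+z)/N(z_i)$ converges to $X(z)=\int_{-\infty}^zP\,dz'$. By Eq.~(\ref{eq:limit_entropy}) and homogeneity,
\begin{equation}
X(z)^d\,\Phi[P(z+\cdot)]=\lim_{a\to0}\frac{h^dS_a(\Sigma)}{\mathcal A(\Sigma)}
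\label{eq:elevation}
\end{equation}
for all real $z$ and all $\beta$ in the given set. The left-hand side is analytic for ${\rm Re}\,\beta>0$, because $\nu\leq C\omega^d(1+\omega)$ and the poles of $g$ lie at imaginary $\beta$. By the identity theorem, it is independent of $z$ and of the subsequence for {\em every\/} $\beta>0$. The limit~(\ref{eq:highT}) then gives
\begin{equation}
\int_z^\infty P^{-d}\,dz'=C_1\,X(z)^{-d}\;,
\end{equation}
where $C_1>0$ is independent of the subsequence. Differentiation yields $X'=P=\kappa X$ almost everywhere, with $\kappa=(d\,C_1)^{-1/(d+1)}$. Since $P$ is monotonic and $P(0)=1$, we find $P=e^{\kappa z}$ and $X(0)=1/\kappa$. Every subsequential limit of $\rho/N$ therefore equals $1/\kappa$, which is (C).

\section{Conclusions}
\label{sec:conclusions}

We have shown that, for a free scalar field on the static metrics~(\ref{eq:metric}), the holographic scaling of the exact entropy and near-horizon conformal invariance are the same condition. Reference~\cite{CO} obtained one direction semiclassically for spherical horizons, and Ref.~\cite{CO_tightness} gave semiclassical scaling arguments for the other. Both directions now hold for the exact spectrum and without symmetry. In addition:

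(i) A single temperature contains enough information to recover the leading near-horizon geometry. An area law at one temperature implies an area law at all temperatures, together with a constant surface gravity.

(ii) The rigidity comes from three properties of the entropy functional: homogeneity, strict monotonicity in the redshift profile, and continuity. No solution of the wave equation is needed. The proof of Theorem~1 uses only the positivity of $g$ and its bounds at zero and infinity, so it applies equally to the thermal energy and the thermal free energy.

(iii) The existence of the area law is independent of the boundary condition, but its coefficient is not. The coefficient decreases strictly from the Neumann to the Dirichlet wall, in every dimension and at every temperature. This confirms the sensitivity observed in Ref.~\cite{LOY} and qualifies the expectation in Ref.~\cite{CO} that the choice of boundary condition is immaterial.

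The scope of these results should be kept in view. First, they concern a probe field on a fixed background. They do not fix the cutoff, so matching $\mathcal A/4G$ still requires a choice of the elevation or a renormalization of Newton's constant~\cite{susskind_uglum}. Second, the converse uses the structure of Eq.~(\ref{eq:metric}): the walls are surfaces of constant redshift, the horizon has finite nonzero area, and the transverse variation is controlled by (A3). Third, when the cutoff is expressed through the elevation, one temperature gives only $N\asymp\rho$ by our argument, and we do not know whether it implies (C). Finally, we have not treated rotating horizons or fermions, for which the monotonicity in Lemma~1(b) would need a replacement.

\end{document}
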